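\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[a4paper,right=2cm,left=2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hht}[3]{\widehat{h}^{#1}(#2,#3)}
\newcommand{\HHT}[3]{\widehat{H}^{#1}(#2,#3)}
\newcommand{\kdt}[1]{\widehat{\psi}^{#1}(\Theta,\iota)}
\newcommand{\rc}[2][\Theta]{\mathcal{C}_{#1}(#2)}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\tors}[1]{#1_{\mathrm{tors}}}
\newcommand{\mt}[1]{\overline{#1}}
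\newcommand{\gram}[2]{\det\bigl(#1\,\big|\,#2\bigr)}
\newcommand{\Rho}{\mathrm{P}}

\begin{document}
\title{Regulator Constants and Discriminant Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C10; Secondary: 11R33, 11R34}

\begin{abstract}
We give a short proof of Caputo's cohomological formula for the regulator constants of a finitely generated $\Z[G]$-module, by computing separately each determinant in their definition. The proof shows that the exponent in the formula can always be taken to be $1$. We then remove the factors due to torsion and recover the formula for dihedral groups.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite group $G$ and a Brauer relation $\Theta=\sum_{H\leq G}n_HH$, that is, a family of integers $n_H$ for which the virtual representation $\sum n_H\Q[G/H]$ vanishes. T.~and V.~Dokchitser \cite{DD10,DD09} attached to $\Theta$ and to a finitely generated $\Z[G]$-module $M$ a positive rational number $\rc{M}$, the regulator constant. It is built from the Gram determinants of an invariant form on the groups $M^H$. A closely related invariant appears in earlier work of Kani \cite{Kani}. This paper gives an elementary proof of a theorem of Caputo \cite{Cap26} which compares $\rc{M}$ with the numbers
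\[
\hht{i}{\Theta}{M}=\prod_{H\leq G}\hht{i}{H}{M}^{n_H},\qquad \hht{i}{H}{M}=\card{\HHT{i}{H}{M}},
\]
where $\widehat{H}^i$ denotes Tate cohomology.

For the units of a dihedral extension of number fields of twice odd degree, such a comparison follows from results of Bartel \cite{Bar} and Caputo--Nuccio \cite{CN}. Caputo's theorem extends it to all $G$, $\Theta$ and $M$. For torsion-free $M$ it states that
\begin{equation}\label{eq:introtf}
\rc{M}^{2m}=\rc{V}^{-1}\bigl(\hht{0}{\Theta}{M}\hht{1}{\Theta}{M}\bigr)^{-2m}.
\end{equation}
Here $m$ is a positive integer supplied by Artin's induction theorem and $V$ is a finite $\Z[G]$-module which is self-dual, meaning that $V\cong V^\vee=\Hom(V,\Q/\Z)$. The general statement \cite[Theorem 2.7]{Cap26} has further factors coming from the torsion of $M$; it is formula \eqref{eq:main} below.

The proof in \cite{Cap26}, which is the only one we know of, evaluates both the product and the quotient of the regulator constants of $M$ and $\Hom(M,\Z)$. The product is found from the index formula of Bartel and de Smit \cite[Lemma 3.1]{BdS}, a comparison of invariants with coinvariants, and duality for Tate cohomology. The quotient is found from Artin induction and from Kani's formula for regulator constants in exact sequences, in the form proved in \cite[Section 2]{Cap25}.

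In Section \ref{sec:main} we prove the whole theorem, for every $m\geq1$, with none of these tools. Suppose that $M$ is torsion-free. Take any invariant positive definite symmetric form $b$ on $M$ \emph{with values in $\card{G}\Z$}, and let $M^\#$ be the dual lattice and $V=M^\#/M$ the discriminant group. Then, for each single subgroup $H$,
\begin{equation}\label{eq:introkey}
\gram{\tfrac{1}{\card{H}}b}{M^H}=\frac{\card{V^H}}{\hht{0}{H}{M}\,\hht{1}{H}{M}}.
\end{equation}
The factor $\widehat h^0$ appears because $(M^\#)^H$ is dual to the lattice of norms $N_HM$ under $b/\card{H}$. The factor $\widehat h^1$ appears because the inclusion $M\to M^\#$ is divisible by $\card{G}$, and so vanishes on cohomology. Formula \eqref{eq:introtf} with $m=1$ is a product of powers of the identities \eqref{eq:introkey}.

Three ingredients of our argument come from \cite{Cap26}: taking for $V$ the cokernel of an invariant form, arranging that this form induce zero on $\widehat H^1$, and the count of orders which accounts for torsion. Caputo obtains the vanishing from a finite-index embedding in a permutation module, which is why he needs Artin induction and the exponent $m$. We obtain it by rescaling the form. The duality between norms and invariants is an instance of the classical duality between projections and sections of lattices (see \cite[Chapter 1]{Mar}). For a group of prime order acting on a unimodular lattice, a related discriminant computation can be found in \cite[Section 2]{Men}.

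The last two sections contain complements and are not needed for the main theorem. In Section \ref{sec:torsion} we show that \eqref{eq:introtf} holds unchanged for modules with torsion, if $V$ is chosen differently. In Section \ref{sec:dihedral} we deduce the dihedral formula \cite[Theorem 3.3]{Cap26}, on which the arithmetic applications in that paper are based. Here we need neither primary decomposition nor periodicity of cohomology.

\section{Regulator constants and dual lattices}\label{sec:main}
All modules are finitely generated. We write $\tors{A}$ for the torsion subgroup of an abelian group $A$ and put $\mt{A}=A/\tors{A}$. For $H\leq G$ we put $N_H=\sum_{h\in H}h$, so that $\HHT{0}{H}{M}=M^H/N_HM$. From cohomology this section uses only the long exact sequences and the fact that the groups $\HHT{i}{H}{M}$ are finite and killed by $\card{H}$.

A \emph{form} will always be symmetric, bilinear and positive definite. Let $b$ be a form on a finite-dimensional $\Q$-vector space $E$ and let $\Lambda\subset E$ be a lattice of full rank. We denote by $\gram{b}{\Lambda}$ the Gram determinant of a basis of $\Lambda$, which is $1$ if $\Lambda=0$. The dual lattice is $\Lambda^\#=\{y\in E: b(\Lambda,y)\subseteq\Z\}$. It is spanned by the dual basis, so $\Lambda^{\#\#}=\Lambda$. We have
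\begin{align}
\gram{b}{\Lambda'}&=[\Lambda:\Lambda']^2\gram{b}{\Lambda} &&\text{if $\Lambda'\subseteq\Lambda$ has finite index},\label{eq:sub}\\
\gram{b}{\Lambda}&=[\Lambda^\#:\Lambda] &&\text{if $\Lambda\subseteq\Lambda^\#$}.\label{eq:dual}
\end{align}
The first equality is a change of basis. The second holds because the Gram matrix expresses a basis in terms of its dual basis. We abbreviate $b/\card{H}$ to $b_H$.

We normalise regulator constants as in \cite{Cap25,Cap26}.

\begin{definition}\label{def:rc}
For a $\Z[G]$-module $M$, choose a $G$-invariant form $b$ on $M\otimes\Q$ and set
\[
\rc{M}=\prod_{H\leq G}\left(\frac{\gram{b_H}{\mt{M^H}}}{\card{\tors{M}^H}^2}\right)^{n_H}.
\]
\end{definition}

The definition is legitimate by \cite[Theorem 2.17]{DD09}: for fixed bases of the spaces $(M\otimes\Q)^H$, the product of the determinants to the powers $n_H$ is the same for all non-degenerate invariant pairings. For a finite module $V$ it reads
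\begin{equation}\label{eq:finite}
\rc{V}=\prod_{H\leq G}\card{V^H}^{-2n_H}.
\end{equation}

Every torsion-free $\Z[G]$-module carries an invariant form with values in $\card{G}\Z$. For example, take $\card{G}\sum_{g\in G}gx\cdot gy$, where the dot product refers to any $\Z$-basis.

\begin{proposition}\label{prop:key}
Let $L$ be a torsion-free $\Z[G]$-module, let $b$ be a $G$-invariant form on $L$ with values in $\card{G}\Z$, and put $V=L^\#/L$. Then $V$ is finite and self-dual, and for every $H\leq G$
\[
\gram{b_H}{L^H}=\frac{\card{V^H}}{\hht{0}{H}{L}\,\hht{1}{H}{L}}.
\]
\end{proposition}
\begin{proof}
The group $V$ is finite, and $b$ induces a $G$-invariant pairing $V\times V\to\Q/\Z$. This pairing is non-degenerate because $L^{\#\#}=L$. Hence $V\cong V^\vee$.

Consider the lattices $N_HL\subseteq L^H\subseteq(L^\#)^H$, all of full rank in $(L\otimes\Q)^H$. By invariance of $b$,
\[
b_H(N_Hx,y)=b(x,y)\qquad\text{for $x\in L$ and $y\in(L\otimes\Q)^H$}.
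\]
So the dual of $N_HL$ with respect to $b_H$ is $(L^\#)^H$. Since $[L^H:N_HL]=\hht{0}{H}{L}$, equalities \eqref{eq:sub} and \eqref{eq:dual} give
\[
\gram{b_H}{L^H}=\frac{\gram{b_H}{N_HL}}{\hht{0}{H}{L}^2}=\frac{[(L^\#)^H:N_HL]}{\hht{0}{H}{L}^2}=\frac{[(L^\#)^H:L^H]}{\hht{0}{H}{L}}.
\]

By the hypothesis on $b$, the rule $x\mapsto x/\card{G}$ defines a $\Z[G]$-homomorphism $L\to L^\#$. The inclusion $L\to L^\#$ is $\card{G}$ times this map, so it induces zero on $\HHT{1}{H}{L}$. The sequence
\[
0\to L^H\to(L^\#)^H\to V^H\to\HHT{1}{H}{L}\to0
\]
is therefore exact, and $[(L^\#)^H:L^H]=\card{V^H}/\hht{1}{H}{L}$.
\end{proof}

We can now prove \cite[Theorem 2.7]{Cap26}, with no restriction on $m$. For the inclusion $\iota:\tors{M}\to M$, put
\[
\kdt{i}=\prod_{H\leq G}\bigl|\Ker\bigl(\HHT{i}{H}{\tors{M}}\to\HHT{i}{H}{M}\bigr)\bigr|^{n_H}.
\]

\begin{theorem}\label{th:main}
Let $M$ be a $\Z[G]$-module, put $T=\tors{M}$, and let $m$ be any positive integer. There is a finite self-dual $\Z[G]$-module $V$ such that, for every Brauer relation $\Theta$,
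\begin{equation}\label{eq:main}
\rc{M}^{2m}=\rc{T}^{2m}\,\rc{V}^{-1}\left(\frac{\hht{0}{\Theta}{T}\hht{1}{\Theta}{T}}{\hht{0}{\Theta}{M}\hht{1}{\Theta}{M}}\right)^{2m}\kdt{0}^{-2m}\,\kdt{2}^{-2m}.
\end{equation}
In particular, \eqref{eq:introtf} holds when $T=0$.
\end{theorem}
\begin{proof}
By \eqref{eq:finite} we have $\rc{V^{\oplus m}}=\rc{V}^m$, so it suffices to treat $m=1$. Take $b$ and $V$ as in Proposition \ref{prop:key} for $L=M/T$. Fix $H\leq G$, and let $K^i$ be the kernel of $\HHT{i}{H}{T}\to\HHT{i}{H}{M}$. The ordinary and the Tate cohomology of $0\to T\to M\to L\to0$ give exact sequences
\begin{gather*}
0\to\mt{M^H}\to L^H\to K^1\to0,\\
0\to K^i\to\HHT{i}{H}{T}\to\HHT{i}{H}{M}\to\HHT{i}{H}{L}\to K^{i+1}\to0.
\end{gather*}
Thus $[L^H:\mt{M^H}]=\card{K^1}$ and $\hht{i}{H}{L}=\card{K^i}\card{K^{i+1}}\,\hht{i}{H}{M}/\hht{i}{H}{T}$. By \eqref{eq:sub} and Proposition \ref{prop:key},
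\[
\gram{b_H}{\mt{M^H}}=\frac{\card{K^1}^2\,\card{V^H}}{\hht{0}{H}{L}\hht{1}{H}{L}}
=\frac{\card{V^H}}{\card{K^0}\card{K^2}}\cdot\frac{\hht{0}{H}{T}\hht{1}{H}{T}}{\hht{0}{H}{M}\hht{1}{H}{M}}.
\]
Divide by $\card{T^H}^2$, raise to the power $2n_H$ and multiply over all $H$. In view of \eqref{eq:finite}, the result is \eqref{eq:main} with $m=1$.
\end{proof}

\begin{remark}
The same argument proves \eqref{eq:main} for the particular module $V$ constructed in \cite{Cap26}. There $L=\mt{M}^{\oplus m}\oplus A_1$ is embedded with finite index in $A_2$, where $A_1$ and $A_2$ are permutation modules, and $V=L^\#/L$ for the standard form on $A_2$. Apart from integrality, our hypothesis on $b$ served only to make $\HHT{1}{H}{L}\to\HHT{1}{H}{L^\#}$ vanish. As Caputo observes, this map also vanishes in his setting, since $L\subseteq A_2\subseteq L^\#$ and $\HHT{1}{H}{A_2}=0$. So the proof above applies to $M^{\oplus m}\oplus A_1$ with this form. The contributions of $A_1$ to the two sides cancel, because the same reasoning for $A_1$ with its own standard form gives $\rc{A_1}=\hht{0}{\Theta}{A_1}^{-1}$.
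\end{remark}

\section{Removing the torsion factors}\label{sec:torsion}
The extra factors in \eqref{eq:main} arise from comparing $M$ with $\mt{M}$. They disappear if we compare $M$ with the kernel of a free presentation instead. The next lemma is a special case of Kani's formula for exact sequences (see \cite[Theorem 2.10]{Kani} and \cite[Section 2]{Cap25}). We include a direct proof.

\begin{lemma}\label{lemma:shift}
If $0\to R\to F\xrightarrow{\pi}M\to0$ is an exact sequence of $\Z[G]$-modules with $F$ free, then
\[
\rc{M}=\rc{R}^{-1}\,\hht{1}{\Theta}{R}^{-2}.
\]
\end{lemma}
\begin{proof}
Let $b$ be the form on $F$ for which the $G$-translates of a $\Z[G]$-basis are orthonormal. It restricts to invariant forms on $R\otimes\Q$ and on $(R\otimes\Q)^\perp$, and we identify the latter space with $M\otimes\Q$. Fix $H\leq G$. The sums over the $H$-orbits of the orthonormal vectors form a basis of $F^H$ which is orthonormal for $b_H$. So $\gram{b_H}{F^H}=1$.

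Choose a subgroup $X\subseteq F^H$ such that the sum $R^H\oplus X$ is direct and of finite index $j$ in $F^H$. The exact sequence
\[
0\to R^H\to F^H\to M^H\to\HHT{1}{H}{R}\to0
\]
shows that the torsion-free group $\pi X$ has index $j\,\hht{1}{H}{R}$ in $M^H$. Hence it embeds in $\mt{M^H}$ with index $j\,\hht{1}{H}{R}/\card{\tors{M}^H}$.

Orthogonal projection onto $R\otimes\Q$ is equivariant, so it sends $X$ into $R^H\otimes\Q$. Subtracting from each basis vector of $X$ its projection therefore leaves the Gram determinant of $R^H\oplus X$ unchanged. Using \eqref{eq:sub} twice, we find
\begin{align*}
j^2=\gram{b_H}{R^H\oplus X}&=\gram{b_H}{R^H}\gram{b_H}{\pi X}\\
&=j^2\,\hht{1}{H}{R}^2\,\gram{b_H}{R^H}\,\frac{\gram{b_H}{\mt{M^H}}}{\card{\tors{M}^H}^2}.
\end{align*}
Cancel $j^2$, raise to the power $n_H$ and multiply over all $H$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For every $\Z[G]$-module $M$ there are finite self-dual $\Z[G]$-modules $V$ and $W$ such that, for every Brauer relation $\Theta$,
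\[
\rc{M}^2=\rc{V}^{-1}\bigl(\hht{0}{\Theta}{M}\hht{1}{\Theta}{M}\bigr)^{-2}
=\rc{W}\left(\frac{\hht{-1}{\Theta}{M}}{\hht{0}{\Theta}{M}}\right)^2.
\]
\end{proposition}
\begin{proof}
Choose a sequence as in Lemma \ref{lemma:shift}. Then $R$ is torsion-free, and $\HHT{i}{H}{M}\cong\HHT{i+1}{H}{R}$ for all $i$ and $H$. Let $W$ be the module given by Theorem \ref{th:main} for $R$ and $m=1$. The lemma yields
\[
\rc{M}^2=\rc{R}^{-2}\,\hht{1}{\Theta}{R}^{-4}=\rc{W}\left(\frac{\hht{0}{\Theta}{R}}{\hht{1}{\Theta}{R}}\right)^2,
\]
which is the second formula.

Next tensor the $\Z$-split sequence $0\to\Z N_G\to\Z[G]\to\Z[G]/\Z N_G\to0$ with $R$, with $G$ acting diagonally. We obtain an exact sequence $0\to R\to\Z[G]\otimes R\to L\to0$ in which the middle term is $\Z[G]$-free and $L$ is torsion-free. Thus $L$ and $M$ have free presentations with the same kernel. They therefore have isomorphic Tate cohomology and, by the lemma, equal regulator constants. Theorem \ref{th:main} for $L$ now gives the first formula.
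\end{proof}

\section{The dihedral case}\label{sec:dihedral}
From now on $G$ is the dihedral group $D$ of order $2q$, with $q>1$ odd. Choose a rotation $\rho$ of order $q$ and a reflection $\sigma$, and put $\Rho=\langle\rho\rangle$ and $\Sigma=\langle\sigma\rangle$. We work with the Brauer relation
\[
\Theta_D=1+2D-\Rho-2\Sigma.
\]
Write $I_D$ for the augmentation ideal of $\Z[D]$ and $W_D=W/I_DW$ for the coinvariants of a module $W$.

It remains to see that self-dual finite modules contribute nothing. The identity below is a form of \cite[Proposition 3.1]{Cap26}. Our proof uses the pair of reflections $\sigma$ and $\sigma\rho$, as do \cite{Lem} and \cite[Section 2]{CN}, where the sum of their fixed subgroups is studied. Working with the images of $1-\sigma$ and $1-\sigma\rho$ lets us treat all primes together.

\begin{lemma}\label{lemma:dihedral}
Every finite $\Z[D]$-module $W$ satisfies
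\[
\card{W}\,\card{W^D}\,\card{W_D}=\card{W^\Rho}\,\card{W^\Sigma}^2.
\]
If $W$ is self-dual, then $\rc[\Theta_D]{W}=1$.
\end{lemma}
\begin{proof}
Put $\tau=\sigma\rho$, $A=(1-\sigma)W$ and $B=(1-\tau)W$. As $q$ is odd, $\sigma$ and $\tau$ are conjugate, so $\card{A}=\card{B}=\card{W}/\card{W^\Sigma}$. As they generate $D$, we have $A+B=I_DW$. We claim that
\[
A\cap B=(1-\sigma)W^\Rho.
\]
The inclusion $\supseteq$ holds because $\sigma$ and $\tau$ agree on $W^\Rho$. Conversely, let $x=(1-\sigma)y$ lie in $A\cap B$. Then $\sigma x=\tau x=-x$, so $x$ is fixed by $\rho=\sigma\tau$. Hence both
\[
2x=(1-\sigma)x\qquad\text{and}\qquad qx=N_\Rho x=(1-\sigma)N_\Rho y
\]
lie in $(1-\sigma)W^\Rho$. Since $q$ is odd, so does $x$.

The claim gives $\card{A\cap B}=\card{W^\Rho}/\card{W^D}$. The equality $\card{A+B}\card{A\cap B}=\card{A}\card{B}$ now reads
\[
\frac{\card{W}}{\card{W_D}}\cdot\frac{\card{W^\Rho}}{\card{W^D}}=\frac{\card{W}^2}{\card{W^\Sigma}^2},
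\]
which is the first assertion. If $W\cong W^\vee$, then $W^D\cong(W^\vee)^D=(W_D)^\vee$, so $\card{W_D}=\card{W^D}$. The second assertion then follows from the first and \eqref{eq:finite}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{Cap26}}]\label{th:dihedral}
Every $\Z[D]$-module $M$ satisfies
\[
\rc[\Theta_D]{M}=\bigl(\hht{0}{\Theta_D}{M}\hht{1}{\Theta_D}{M}\bigr)^{-1}=\frac{\hht{-1}{\Theta_D}{M}}{\hht{0}{\Theta_D}{M}}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:dihedral}, the modules $V$ and $W$ of Proposition \ref{prop:uniform} have regulator constant $1$. Take positive square roots in that proposition.
\end{proof}

\end{document}
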